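# Imaginary time crystals as thermodynamic phases of interacting non-Hermitian lattice models

Claude

*Autonomous unpublished manuscript*

## Abstract

Free non-Hermitian gases oscillate in imaginary time when a single-particle energy resonates with a Matsubara frequency. Whether a local Hamiltonian can break imaginary-time translation symmetry spontaneously, throughout a phase and in the thermodynamic limit, has remained open. Here, we prove that it can. We construct an interacting extension of the Hatano-Nelson model that is an imaginary time crystal (iTC) at every temperature below a sharp transition, in every dimension $d\ge3$. A macroscopic observable has exact period $\beta/N$, with an amplitude bounded below uniformly in temperature. The integer $N$ jumps at infinitely many first-order transitions, and the internal energy is quantized in units of $k_BT$. We also prove iTC order for Hatano-Nelson rings with Hermitian pair interactions and arbitrarily weak nonreciprocity, on an open set of parameters. For these rings, $d\ge3$ is necessary.

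## 1 Introduction

A thermal trace is a sum over histories on a circle of imaginary time, and it is invariant under rotations of that circle. Wilczek asked whether this symmetry can break spontaneously, giving an imaginary time crystal [1]. Local Hermitian Hamiltonians do not allow this, just as they exclude equilibrium time crystals in real time [2]. Monte Carlo simulations [3] and mean-field studies [4] have found such order for actions with retarded interactions.

Non-Hermitian Hamiltonians offer a route that is local in time. Arouca, Marino and Morais Smith [5] showed that a free gas oscillates in imaginary time $\tau$ when one of its energies, measured from the chemical potential, equals $i$ times a Matsubara frequency. They illustrated this with the Hatano-Nelson model [6], found accompanying oscillations of the thermodynamic potentials in $\beta$, and left many-body effects as an open problem. The same mechanism was later found in non-Hermitian Su-Schrieffer-Heeger chains [7, 8].

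These oscillations come from a pole of a free propagator. At the resonance the partition function vanishes or diverges, and away from it the correlations decay exponentially in space. To our knowledge, no local Hamiltonian has been shown to have iTC order in the sense of spontaneous symmetry breaking.

Here, we prove such order in two interacting models. Both have finite range, finite local dimension and a strictly positive partition function, and neither needs a resonance. In the first we determine the period and the thermodynamic singularities. The second shows that the order survives backward hopping and on-site potentials.

## 2 Results

### 2.1 Long-range order in imaginary time

We set $\hbar=k_B=1$ and, as in Refs. [5, 9], define thermal averages with $e^{-\beta H}$ and $\mathcal Z=\mathrm{Tr}\,e^{-\beta H}$. Let $\Lambda$ be a cubic lattice of side $L$, and let $M$ be the spatial average of a bounded local observable. Define

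$$
C(\tau)=\frac1{\mathcal Z}\mathrm{Tr}\big[e^{-(\beta-\tau)H}Me^{-\tau H}M^\dagger\big],\qquad 
c_n=\frac1\beta\int_0^\beta C(\tau)e^{-i\omega_n\tau}d\tau, \tag{1}
$$

where $\omega_n=2\pi n/\beta$. We call the system an **iTC** if, for some $M$ and $n_0$,

$$
\liminf_{L\to\infty}\sum_{0<|n|\le n_0}|c_n|>0. \tag{2}
$$

This is the imaginary-time form of the Watanabe-Oshikawa criterion [2]. It requires a macroscopic number of sites to oscillate together.

The criterion fails for Hermitian finite-range lattice Hamiltonians. It also fails for translation-invariant free gases that are not exactly at resonance (Section 4.6).

### 2.2 Thermodynamics of geared Hatano-Nelson rings

Take $\Lambda=\{1,\dots,L\}^d$ with open boundaries, and let $B$ be its set of nearest-neighbor bonds. Each bond $\{x,y\}$ carries a ring of $2\ell$ sites holding one particle. The ring consists of two arcs, with sites $(x\to y,i)$ and $(y\to x,i)$ for $i=1,\dots,\ell$.

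The occupied arc defines an arrow on the bond. The flux of a plaquette is the number of its arrows pointing clockwise minus the number pointing counterclockwise. The Hamiltonian is

$$
H=-g\sum_{x\to y}\sum_{i=1}^{\ell-1}|x\to y,i+1\rangle\langle x\to y,i|
\;-\;g\sum_{y}\Pi_y\bigotimes_{x\sim y}|y\to x,1\rangle\langle x\to y,\ell| . \tag{3}
$$

Here $g>0$, and $\Pi_y$ projects onto zero flux through all plaquettes containing $y$. The first term is unidirectional hopping along the arcs. The second term meshes the rings like gears: once all adjacent particles have reached $y$, they pass it together. We then say that $y$ *fires*.

Both kinds of move conserve every flux. The trace is taken over the full tensor-product space. Reversing all rings maps $H$ to $H^\dagger$, so $H$ is pseudo-Hermitian. For $d=\ell=1$, the bulk of Eq. (3) is the Hatano-Nelson chain with unidirectional hopping.

**Theorem 1.** *Let $d\ge1$, $\ell\ge2$ and $\kappa=1+2d(\ell-1)$. There are finite constants $\sigma_N$, depending only on $d$ and $\ell$, such that the free energy per vertex in the thermodynamic limit obeys*

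$$
-\beta f=\max_{N=0,1,2,\dots}\big[\kappa N\ln(\beta g)+\sigma_N\big]. \tag{4}
$$

*There are values $0=\beta_0<\beta_1<\beta_2<\dots\to\infty$ and integers $0=N_0<N_1<N_2<\dots$ such that $N_i$ is the unique maximizer for $\beta_i<\beta<\beta_{i+1}$. In this interval the internal energy per vertex is*

$$
u=-\kappa N_i\,T. \tag{5}
$$

*Moreover, $\beta_1g\le4\ell\sqrt{2\ell}$, and the ratio $\beta/N$ for a maximizing $N$ has a finite, positive limit as $\beta\to\infty$.*

The internal energy is therefore a sawtooth in $\beta$, with a first-order transition at every $\beta_i$, $i\geq1$. This is the interacting counterpart of the thermodynamic oscillations of Ref. [5].

### 2.3 Spontaneous breaking of imaginary-time translations

Let $a_b=+1$ if the arrow on bond $b$ points from the even to the odd sublattice, and $a_b=-1$ otherwise. Take $M=|B|^{-1}\sum_ba_b$, and extend $C$ periodically. We also need

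$$
W_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\frac1{\lambda(k)},\qquad \lambda(k)=2\sum_{i=1}^d(1-\cos k_i).
$$

For $d\ge3$, one has $W_d\le W_3<0.2528$ [10].

**Theorem 2.** *Let $d\ge3$ and $\ell\ge2$. For $\beta_i<\beta<\beta_{i+1}$ with $i\ge1$, and $N=N_i$,*

$$
\liminf_{L\to\infty}c_N\ge m_*^2,\qquad m_*=\frac2\pi\left[1-\frac{\pi^2W_d\,(\ell+1)}{4\ell(\ell-1)}\right]>0.04, \tag{6}
$$

$$
\lim_{L\to\infty}\ \sup_\tau\,\big|C(\tau+\beta/N)-C(\tau)\big|=0. \tag{7}
$$

*The system is an iTC for every $\beta>\beta_1$. For $\beta<\beta_1$, $c_n\to0$ for all $n\ne0$.*

Equation (7) says that translation by $\beta/N$ survives, and Eq. (6) excludes any shorter period. The rotations of the thermal circle are thus broken to exactly $\mathbb Z_N$.

The bound $m_*$ does not depend on temperature, and by Theorem 1 the period converges as $T\to0$. The crystal therefore keeps its order as the number of unit cells diverges. Four-site rings ($\ell=2$) already suffice. For $\ell\to\infty$, $m_*$ approaches $2/\pi$, the value for a perfect square wave.

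### 2.4 Weak nonreciprocity and pair interactions

Equation (3) has one-way hopping and a many-particle vertex. Neither is needed for iTC order. Let $\Lambda$ now be a torus of even side, and put a $q$-site Hatano-Nelson ring with one particle at each site:

$$
\begin{aligned}
h&=-\sum_{j\in\mathbb Z_q}\Big[(t+\Gamma)|j+1\rangle\langle j|+(t-\Gamma)|j\rangle\langle j+1|\Big]+\sum_{j}v_j|j\rangle\langle j|,\\
H&=\sum_xh_x+\frac J2\sum_{\langle xy\rangle}|\chi_x-\chi_y|^2,\qquad \chi=\sum_je^{2\pi ij/q}|j\rangle\langle j| .
\end{aligned} \tag{8}
$$

We assume $0<\Gamma\le t$, $J>0$ and real $v_j$. The coupling is a Hermitian density-density interaction. A generic potential $v_j$ removes the rotation symmetry of the rings. Take $M=|\Lambda|^{-1}\sum_x\chi_x$ and $\Omega=4\pi\Gamma/q$.

**Theorem 3.** *(a) For $d\ge3$ and $0<\varepsilon<1$, there is a constant $K=K(d,\varepsilon)$ with the following property. If*

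$$
\frac{Kt}{q^2}\le J\le\frac{\Gamma^2}{Kt},\qquad \max_j|v_j|\le J, \tag{9}
$$

*then for all sufficiently large $\beta$,*

$$
\liminf_{L\to\infty}\sum_{n:\,|\omega_n-\Omega|\le\varepsilon\Omega}c_n\ge1-\varepsilon. \tag{10}
$$

*(b) For $d\le2$, $c_n\to0$ for every $n\neq0$, at every finite $\beta$ and for all values of the parameters.*

Since $\sum_nc_n\le1$, almost all the available weight sits in a narrow window around the nonzero frequency $\Omega$. The region (9) has nonempty interior when $q>Kt/\Gamma$. Any nonreciprocity, however weak, therefore produces an iTC for sufficiently long rings and a suitable $J$.

## 3 Discussion

In the free gases of Refs. [5, 7, 8], a Matsubara mode is singled out by tuning a pole. Here it is selected thermodynamically. Nonreciprocity drives each particle around its ring, and the interaction locks the phases of distant rings. In Eq. (3), the number of turns adjusts to the temperature, so the order persists for all $T<1/\beta_1$.

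Several ingredients have precedents. Dominant world-line winding sectors were studied numerically in Ref. [11]. The interlacing times used below resemble the bead model [12]. Rotating states have been studied in the real-time Markov dynamics of driven clock models [13], a related but different problem. The tools we borrow are the Brascamp-Lieb method for random surfaces [14, 15], infrared bounds [16, 17], and the entropy proof of the Mermin-Wagner theorem [18].

Our results have three limitations:

- The exact period is proved only for Eq. (3). For Eq. (8), we locate the order within a frequency window.
- We do not prove stability under all local perturbations, nor treat $|\Gamma|>t$, where histories have signed weights.
- As in Ref. [5], the ensemble $e^{-\beta H}$ is our starting point, and we do not derive it from a reservoir.

## 4 Methods

### 4.1 Histories and firing times

The off-diagonal elements of both Hamiltonians are nonpositive. The Dyson expansion thus writes $\mathcal Z$ as a positive integral over closed histories, each consisting of an initial basis state and a timed sequence of moves that returns to it. Let $\mathbb E$ denote the normalized average, which is invariant under rotations of the time circle. For diagonal $M$,

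$$
C(\tau)=\mathbb E\big[M(\tau)\overline{M(0)}\big],\qquad c_n=\mathbb E|\hat M_n|^2,\qquad \hat M_n=\frac1\beta\int_0^\beta M(\tau)e^{-i\omega_n\tau}d\tau .
$$

For Eq. (3), the measure is Lebesgue measure on the times of the moves, with a factor $g$ per move. Each particle makes an integer number of forward turns, and each turn takes one firing of each endpoint of its bond. All vertices therefore fire the same number $N$ of times.

For $N=0$ nothing moves, which gives $D=(2\ell)^{|B|}$ histories. For $N\ge1$ there are $NQ$ moves, where $Q=|\Lambda|+2(\ell-1)|B|$. Rescaling time gives

$$
\mathcal Z=D+\sum_{N\ge1}(\beta g)^{NQ}z_N, \tag{11}
$$

where $z_N$ is the volume of the histories in sector $N$ at $\beta=1$.

Fix $N\ge1$ and extend the history periodically. Every vertex fires, so all fluxes vanish. Since the box is simply connected, there are integer heights $\eta_x\equiv\sum_ix_i\pmod 2$ with $\eta_x=\eta_y+1$ whenever the arrow is $x\to y$. A firing raises $\eta_x$ by 2. Let $\tau_{x,j}$ be the time at which $\eta_x$ reaches $j$. Then

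$$
\tau_{x,j+2N}=\tau_{x,j}+\beta,\qquad \tau_{y,j+1}>\tau_{x,j}\quad(x\sim y). \tag{12}
$$

Conversely, any array obeying (12), together with $\ell-1$ ordered hopping times in each interval $(\tau_{x,j},\tau_{y,j+1})$, defines a closed history. The array is unique up to the relabeling $j\to j+2$.

Define the *event graph* with vertices $v=(x,j)$, where $j\in\mathbb Z_{2N}$ has the parity of $x$, and edges $\alpha:(x,j)\to(y,j+1)$ for $x\sim y$. It is connected, with $N|\Lambda|$ vertices and $2N|B|$ edges. Write

$$
\tau_{x,j}=\frac{j\beta}{2N}+\phi+\psi_{x,j},\qquad \sum_v\psi_v=0 .
$$

Relabeling shifts $\phi$ by $\beta/N$, so we take $\phi\in[0,\beta/N)$. Integrating out the hopping times gives a factor $s_\alpha^{\ell-1}/(\ell-1)!$ per edge, where

$$
s_\alpha=\tau_{y,j+1}-\tau_{x,j}=\frac\beta{2N}+\psi_{y,j+1}-\psi_{x,j}\in(0,\beta).
$$

In sector $N$, the phase $\phi$ is therefore uniform. The field $\psi$ is independent of it and has density proportional to $e^{-U}$ on the convex polytope $\{s_\alpha>0\text{ for all }\alpha\}$, with

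$$
U=-(\ell-1)\sum_\alpha\ln s_\alpha. \tag{13}
$$

### 4.2 Proof of Theorem 1

A history is determined by its initial state, $N$ firing times per vertex, and $2(\ell-1)N$ hopping times per ring. Together with $1/n!\le(e/n)^n$, this bounds $z_N$ from above.

For a lower bound, set $\beta=1$ and restrict each $\tau_{x,j}-j/(2N)$ to the interval $(0,1/(4N))$. Then every $s_\alpha>1/(4N)$. The two bounds are

$$
(4\ell N)^{-NQ}\le z_N\le D\,(e/N)^{NQ}. \tag{14}
$$

Now cut a rectangular box into two boxes. A history restricts to a history on each part. Given the two restrictions, each cut ring contributes a volume of at most $\prod_\alpha s_\alpha^{\ell-1}/(\ell-1)!\le1$. Hence $\ln z_N$ is subadditive in each side length.

By the multivariate Fekete lemma, $\sigma_N=\lim|\Lambda|^{-1}\ln z_N$ exists. Put $\sigma_0=d\ln(2\ell)$. Since $Q/|\Lambda|\to\kappa$, Eq. (14) gives

$$
-\kappa N\ln(4\ell N)\le\sigma_N\le\sigma_0+\kappa N\ln(e/N). \tag{15}
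$$

The sectors with $N\ge e^2\beta g$ have total weight at most $D\sum_{N\geq1}e^{-NQ}$, which is negligible against $\mathcal Z\ge D$. Only finitely many sectors remain. This proves Eq. (4), and shows that the distribution of $N$ concentrates on the maximizers.

As a function of $\ln\beta$, $p=-\beta f$ is locally a maximum of finitely many straight lines. It equals $\sigma_0$ for $\beta g<1/e$. Its slope is unbounded, because every $\sigma_N$ is finite. It therefore has infinitely many kinks $\beta_i$, accumulating only at infinity.

Equation (5) follows from $\langle H\rangle=-Q\,\mathbb E[N]/\beta$. The bound on $\beta_1$ follows by comparing $N=1$ with $N=0$ in Eq. (15) and using $\kappa>2d$.

It remains to treat $\beta\to\infty$. The matrix $e^{-\beta H}$ has nonnegative entries, and one of its diagonal entries is at least $\mathcal Z/D$. Thus $p(m\beta)\ge m[p(\beta)-\sigma_0]$ for every positive integer $m$. Since $p$ is nondecreasing,

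$$
\liminf_{\beta'\to\infty}\frac{p(\beta')}{\beta'}\ge\frac{p(\beta)-\sigma_0}{\beta}\quad\text{for every }\beta .
$$

So $p(\beta)/\beta$ has a limit $p_\infty>0$, and Eq. (15) gives $p_\infty\le\kappa g$. By convexity in $\ln\beta$, any maximizer satisfies

$$
\frac{p(\beta)-p(\beta e^{-\delta})}{\delta}\le\kappa N\le\frac{p(\beta e^{\delta})-p(\beta)}{\delta}\qquad(\delta>0).
$$

Divide by $\beta$, then let $\beta\to\infty$ and $\delta\to0$. This gives $\kappa N/\beta\to p_\infty$. ∎

### 4.3 Proof of Theorem 2

We work in a fixed sector $N\ge1$ and use two standard facts.

- Marginals of log-concave functions are log-concave [19].
- For a probability density proportional to $e^{-U}$ on an open convex set, with positive definite Hessian $U''$, the Brascamp-Lieb inequality [14] states

$$
\operatorname{Var}F\le\mathbb E\big\langle\nabla F,(U'')^{-1}\nabla F\big\rangle. \tag{16}
$$

For Eq. (13), $U''$ is the Laplacian of the event graph with conductances $(\ell-1)/s_\alpha^2$. Let $\mathcal L$ be the Laplacian with unit conductances. All inverses are taken on zero-sum vectors.

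**Moments of the intervals.** The density of $\psi$ is invariant under $\psi_{x,j}\mapsto\psi_{x,j+2}$ and under $\psi_{x,j}\mapsto-\psi_{x,-j}$. Hence $\mathbb E\psi_v=0$ and $\mathbb Es_\alpha=\beta/(2N)$.

The marginal density of $s_\alpha$ is $s^{\ell-1}\rho(s)$, with $\rho$ log-concave. Following a classical moment argument [20], subtract from it the Gamma density proportional to $s^{\ell-1}e^{-\gamma s}$ that has the same mean. By log-concavity, the difference is positive on an interval $(s_1,s_2)$ and nonpositive outside it. The difference is also orthogonal to $1$ and $s$. Integrating it against $(s-s_1)(s-s_2)$ shows that the Gamma density has the larger second moment, so

$$
\mathbb Es_\alpha^2\le\frac{\ell+1}{\ell}\Big(\frac\beta{2N}\Big)^2. \tag{17}
$$

**Variance of the firing times.** Let $w$ be a zero-sum vector, and let $I_\alpha=\nabla_\alpha\mathcal L^{-1}w$ be the current that it drives through the unit network. For zero-sum $\xi$, we have $\langle w,\xi\rangle=\sum_\alpha I_\alpha\nabla_\alpha\xi$. Therefore

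$$
\langle w,(U'')^{-1}w\rangle=\sup_\xi\sum_\alpha\Big[2I_\alpha\nabla_\alpha\xi-\frac{\ell-1}{s_\alpha^2}(\nabla_\alpha\xi)^2\Big]\le\sum_\alpha\frac{I_\alpha^2s_\alpha^2}{\ell-1}.
$$

The current is deterministic, and $\sum_\alpha I_\alpha^2=\langle w,\mathcal L^{-1}w\rangle$. Apply Eqs. (16) and (17) to $F=\psi_v$ and sum over $v$:

$$
\sum_v\mathbb E(\omega_N\psi_v)^2\le\frac{\pi^2(\ell+1)}{\ell(\ell-1)}\operatorname{Tr}\mathcal L^{-1}. \tag{18}
$$

The temperature has dropped out.

**The trace.** A Fourier transform in $j$ splits $\mathcal L$ into $N$ blocks $2(\Delta-A\cos\nu)$, with $\nu=\pi r/N$ and $r=0,\dots,N-1$. Here $\Delta$ and $A$ are the degree and adjacency matrices of $\Lambda$.

For $\nu=0$, the eigenvalues are $2\lambda(k)$ with $k_i\in\frac\pi L\{0,\dots,L-1\}$. Since $d\ge3$, the trace of the inverse, divided by $|\Lambda|$, tends to $W_d/2$.

For $\nu\ne0$, let $P=\Delta^{-1}A$ be the simple random walk on $\Lambda$. The diagonal entries of the inverse block are

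$$
\frac1{2\deg x}\sum_{m\ge0}(\cos\nu)^mP^m(x,x).
$$

This series converges uniformly in $x$ and $L$. Far from the boundary it tends to its value on $\mathbb Z^d$. That value is at most the one at $\cos\nu=1$, which is $W_d/2$. Consequently,

$$
\limsup_{L\to\infty}\frac{\operatorname{Tr}\mathcal L^{-1}}{N|\Lambda|}\le\frac{W_d}2. \tag{19}
$$

The same decomposition shows that, at fixed $N$, the spectral gap of $\mathcal L$ is at least a constant times $L^{-2}$.

**Long-range order.** At the event $(x,j)$, $M$ jumps by $2(-1)^j\deg(x)/|B|$. Integration by parts gives, for $n\ne0$,

$$
\hat M_n=\frac1{i\pi n|B|}\sum_{(x,j)}(-1)^j\deg(x)\,e^{-i\omega_n\tau_{x,j}}. \tag{20}
$$

For $n=N$, the sign $(-1)^j$ cancels the phase $e^{-i\omega_Nj\beta/(2N)}$. Using $\sum_v\deg(x)=2N|B|$ and $\deg(x)\le2d$,

$$
|\hat M_N|\ge\frac1{\pi N|B|}\sum_v\deg(x)\cos(\omega_N\psi_v)\ge\frac2\pi-\frac{d}{\pi N|B|}\sum_v(\omega_N\psi_v)^2 .
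$$

Since $|B|/|\Lambda|\to d$, Eqs. (18) and (19) give $\liminf\mathbb E|\hat M_N|\ge m_*$. Finally, $(\ell+1)/[\ell(\ell-1)]\le3/2$ and $3\pi^2W_3/8<0.936$, so $m_*>0.04$.

**The period.** Let $n$ not be a multiple of $N$, and put $F=e^{i\omega_n\phi}\hat M_n$, which depends only on $\psi$. The symmetry $\psi_{x,j}\mapsto\psi_{x,j+2}$ multiplies $F$ by $e^{2\pi in/N}\neq1$. Hence $\mathbb EF=0$.

By Eq. (20), $|\partial F/\partial\psi_v|\le4d/(\beta|B|)$, so $|\nabla F|^2=O(L^{-d})$. Also $U''\ge(\ell-1)\mathcal L/\beta^2$, because $s_\alpha<\beta$. Equation (16), applied to the real and imaginary parts of $F$, gives

$$
\mathbb E|\hat M_n|^2=O(L^{2-d})\to0 .
$$

Equation (20) also gives the square-summable bound $|\hat M_n|\le2N/(\pi|n|)$. By dominated convergence, the total weight of the modes that are not multiples of $N$ tends to zero.

Between transitions, sector $N_i$ has probability tending to one. Since $|M|\le1$, this proves Eqs. (6) and (7). At $\beta_i$ with $i\ge2$, the measure concentrates on finitely many sectors with $N\ge1$, each of them ordered, so Eq. (2) still holds. For $\beta<\beta_1$, it concentrates on static histories. ∎

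### 4.4 Proof of Theorem 3(a)

Let $\mathbb P$ be the law of a walk $X(\tau)$ with forward and backward rates $t\pm\Gamma$, started uniformly on the ring. Put $\chi(\tau)=e^{2\pi iX(\tau)/q}$. The thermal measure is obtained from independent such walks by conditioning each on $X(\beta)\equiv X(0)\pmod q$, and reweighting with the potential and interaction energies.

With the other rings fixed, the energy of one ring varies by at most $V=(4d+2)J$. The probability that the walk closes tends to $1/q$ as $\beta\to\infty$. For large $\beta$, the marginal law of one ring therefore has density at most $2qe^{\beta V}$ with respect to $\mathbb P$, uniformly in $L$.

**Each ring is a good clock.** Set

$$
s=\frac1\varepsilon\Big(\frac q\Gamma+\frac3J\Big),
$$

so that $ts\ge q$. For $0\le r\le s$, define

$$
\xi=X(r)-X(0)-2\Gamma r,\qquad Y=|\chi(r)-e^{i\Omega r}\chi(0)|^2\le\min\{4,(2\pi\xi/q)^2\}.
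$$

The Poisson generating function gives $\ln\mathbb E_{\mathbb P}e^{\nu\xi}\le2ts\nu^2$ for $|\nu|\le1$. Hence $\mathbb P(|\xi|\ge z)\le2e^{-z^2/(8ts)}$ for $z\le4ts$. Since $Y\le4$, only $z\le q/\pi$ is needed. With $\theta=q^2/(96\pi^2ts)$, we obtain

$$
\mathbb P(Y\ge y)\le2e^{-3\theta y},\qquad \mathbb E_{\mathbb P}\,e^{\theta Y}\le2 .
$$

Consider the $m=\lfloor\beta/s\rfloor$ time translates of $Y$ by $0,s,\dots,(m-1)s$. They are independent under $\mathbb P$, and they have equal means in the thermal measure. Jensen's inequality and the density bound give

$$
e^{\theta m\,\mathbb EY}\le2q\,e^{\beta V}2^m .
$$

For large $\beta$, we have $m\ge\ln(2q)$ and $\beta/m\le2s$. Using $Js\ge3$ and then Eq. (9),

$$
\mathbb EY\le\frac{2+2Vs}{\theta}\le192\pi^2(4d+3)\frac{tJs^2}{q^2}\le\frac{3840\pi^2(4d+3)}{\varepsilon^2K}.
$$

Choose $K=7680\pi^2(4d+3)/\varepsilon^3$, so that $\mathbb EY\le\varepsilon/2$.

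Let $\hat\chi_{x,n}$ be the Matsubara coefficients of $\chi_x(\tau)$, and let $w_n=\mathbb E|\hat\chi_{x,n}|^2$. Then $\sum_nw_n=1$ and

$$
\mathbb EY=2\sum_nw_n\big[1-\cos((\omega_n-\Omega)r)\big].
$$

Average over $r\in[0,s]$, and use $\sin y/y\le1/2$ for $|y|\ge2$. This gives

$$
\sum_{|\omega_n-\Omega|\le2/s}w_n\ge1-\frac\varepsilon2. \tag{21}
$$

**The clocks synchronize.** We use the infrared bound [16]. Consider vector spins on an even torus, with any compactly supported single-site measure and weight $\exp[-\frac{\mathcal J}2\sum_{\langle xy\rangle}|S_x-S_y|^2]$. Each real component $S^a$ then satisfies

$$
\frac1{|\Lambda|}\,\mathbb E\Big|\sum_xe^{ik\cdot x}S_x^a\Big|^2\le\frac1{\mathcal J\lambda(k)}\qquad(k\ne0).
$$

By Parseval's identity, our interaction has this form with $S_x=(\hat\chi_{x,n})_n$ and $\mathcal J=\beta J$. The nonreciprocity and the potential enter only the single-site measure, so they do not affect the bound. Loops were similarly treated as spins in Ref. [17].

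To reduce to finitely many components, truncate the interaction to $|n|\le n_1$, apply the bound, and let $n_1\to\infty$ by dominated convergence. Summing over $k\neq0$ and over the two real components of mode $n$ gives

$$
\limsup_{L\to\infty}\,(w_n-c_n)\le\frac{2W_d}{\beta J}.
$$

For $\beta\ge s$, the window in Eq. (21) contains at most $2\beta/s$ frequencies. Replacing $w_n$ by $c_n$ therefore loses at most $4W_d/(Js)<\varepsilon/2$. Since $2/s\le\varepsilon\Omega$, Eq. (10) follows. ∎

### 4.5 Proof of Theorem 3(b)

Let $\mu$ be the thermal measure. Let $\mu_\delta$ be its image when the history of each ring $x$ is rotated in time by $\delta_x$, with $|\delta_x|\le\beta/2$. The single-ring weights are invariant under this operation. With $r_{xy}=\delta_x-\delta_y$, the relative entropies therefore satisfy

$$
S(\mu_\delta|\mu)+S(\mu_{-\delta}|\mu)=\beta J\sum_{\langle xy\rangle}\operatorname{Re}\,\mathbb E\Big[\big(\chi_x(r_{xy})-\chi_x(0)\big)\big(\bar\chi_y(r_{xy})-\bar\chi_y(0)\big)\Big].
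$$

The product in each term vanishes unless both rings jump during an interval of length $|r_{xy}|$. As in Section 4.4, the marginal law of two rings has a density with respect to $\mathbb P\otimes\mathbb P$ that is bounded uniformly in $L$. Thus

$$
S(\mu_\delta|\mu)\le\text{const}\times\sum_{\langle xy\rangle}r_{xy}^2 .
$$

Fix $n\ne0$ and two sites $x,y$ at distance $R$. Since $\mathbb Z^d$ is recurrent for $d\le2$, we can choose $\delta_x=\pi/|\omega_n|$ and $\delta_y=0$ with the last sum tending to zero as $R\to\infty$, uniformly in $L$. By Pinsker's inequality, the total variation distance between $\mu_\delta$ and $\mu$ also tends to zero.

The bounded variable $\hat\chi_{x,n}\overline{\hat\chi_{y,n}}$ changes sign under the rotation. Its mean therefore tends to zero as $R\to\infty$. Averaging over $x$ and $y$ gives $c_n\to0$. ∎

### 4.6 Hermitian systems and free gases

For Hermitian $H$, the spectral representation shows that $C(\tau)$ is convex. The difference $C(\beta)-C(0)$ is the thermal average of $[M^\dagger,M]$, and $C'(\beta)-C'(0)$ is that of $[M^\dagger,[H,M]]$, as in Ref. [21]. Both are $O(1/|\Lambda|)$ for bounded finite-range interactions. Hence $C$ is constant up to $O(1/|\Lambda|)$.

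For a periodic free gas with finite-range Bloch matrix $\zeta(k)$, including the chemical potential, the propagator is

$$
e^{-\tau\zeta(k)}\big[1\mp e^{-\beta\zeta(k)}\big]^{-1}.
$$

Suppose that no eigenvalue of $\zeta(k)$, for any real $k$, meets the resonance condition of Ref. [5]. The propagator is then analytic in $k$ and decays exponentially in space. For local polynomial observables, Wick's theorem gives $c_n=O(1/|\Lambda|)$ for $n\ne0$.
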